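# Unirulings of Cyclic Covers of $\mathbb{CP}^m\times\mathbb{CP}^n$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note gives a short, uniform proof of Kollár's theorems on nonrational conic bundles and cubic surface fibrations.

A *uniruling* of a variety $X$ is a dominant rational map $\phi:Z\times\mathbb P^1\dashrightarrow X$ with $\dim Z=\dim X-1$. A ruled variety, and in particular a rational one, has a uniruling of degree 1.

For a prime $p$ and positive integers $m,n,a,b$, let $X_{ap,bp}$ denote the cyclic cover of $\mathbb{CP}^m\times\mathbb{CP}^n$ of degree $p$ whose branch divisor is very general of bidegree $(ap,bp)$. By reduction modulo $p$, [Kollár95] proves that it is not ruled when $ap>m+1$ and $bp>n+1$. Two cases with $bp=n+1$ were settled later.

**1.1 Theorem.** [Kollár96b, 1.2–3]

*(1.1.1) If $m\ge2$ and $2a>m+1$, then every uniruling of the double cover $X_{2a,2}\to\mathbb{CP}^m\times\mathbb{CP}^1$ has even degree.*

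*(1.1.2) If $m\ge1$ and $3a>m+1$, then the triple cover $X_{3a,3}\to\mathbb{CP}^m\times\mathbb{CP}^2$ is not ruled.*

Kollár resolves the singularities of the reduction and passes to the generic fiber over $\mathbb P^m$. The two cases then separate. The first needs the unirulings of conics over nonperfect fields. The second needs an extension of the Segre–Manin theory of cubic surfaces to such fields.

Here both are special cases of one statement, whose proof never looks at the fibers.

**1.2 Theorem.** *Assume that*

$$m+n\ge3,\qquad ap\ge m+1,\qquad bp\ge n+1.\tag{$*$}$$

*Then $p$ divides the degree of every uniruling of $X_{ap,bp}$. In particular, $X_{ap,bp}$ is neither ruled nor rational.*

Taking $(p,n,b)=(2,1,1)$ and $(3,2,1)$ gives (1.1).

**1.2.1 Remarks.** (1.2.1.1) The closest earlier work is [Fiammengo26, Section 2]. Using the Jacobson correspondence, Fiammengo shows that a ruling of an inseparable cover would make Kollár's differential form descend to a regular form on the base. That paper treats hypersurfaces in projective space, but its criterion, applied to Kollár's resolution, yields nonruledness in the whole range $(*)$. The idea of producing a regular form on the base is taken from there.

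Fiammengo's criterion bounds the degree of maps *to* ruled varieties, so it does not give the parity assertion of (1.1.1). The present proof has two new steps.

- The trace identity in (3.1) handles maps *from* ruled varieties, of any degree. It makes Sections 3–5 of [Kollár96b] unnecessary for (1.1).
- The formula in (2.4) replaces the normal forms of critical points, their special treatment in characteristic 2, and the resolution of singularities.

A different way to avoid the resolution, available when Kollár's line bundle is big, is in [Braune19].

(1.2.1.2) The same degeneration disproves stable rationality; see [Totaro16], and [Ahmadinezhad-Okada18; Krylov-Okada17] for conic bundles and Del Pezzo fibrations. In dimension at least four, failure of stable rationality does not by itself exclude ruledness.

The proof also applies to hypersurfaces.

**1.3 Theorem.** *Assume $(*)$, and let $X\subset\mathbb{CP}^m\times\mathbb{CP}^{n+1}$ be a very general hypersurface of bidegree $(c,e)$ with $c\ge ap$ and $e\ge bp$. Then $p$ divides the degree of every uniruling of $X$.*

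This covers bidegree $(c,2)$ in $\mathbb{CP}^m\times\mathbb{CP}^2$ for $m\ge2$, $c\ge m+2$, and bidegree $(c,3)$ in $\mathbb{CP}^m\times\mathbb{CP}^3$ for $m\ge1$, $c\ge m+3$. Thus it contains [Kollár96b, 1.4].

*Proof.* Use affine coordinates $x_1,\dots,x_m$ and $y_1,\dots,y_n,u$ on the two factors. Every monomial of the polynomial $u^p-f_0(x,y)$ of (3.3) occurs in the equation of $X$. Hence (4.1) applies. ∎

**1.4 Outline of the proof of (1.2).** Set $P=\mathbb P^m\times\mathbb P^n$ and $N=m+n$. In characteristic $p$, the cover $\pi:X\to P$ carries a nonzero $(N-1)$-form $\eta$, found in [Kollár95]. Section 2 constructs $\eta$ and shows that it is regular on every smooth variety dominating $X$.

Section 3 is the main step. Let $\phi$ be a uniruling of degree prime to $p$, and let $F(z,t)=(z,t^p)$ on $Z\times\mathbb P^1$. The form $\phi^*\eta$ comes from $Z$, so $F^*$ fixes it. The same fact forces $\pi\circ\phi=h\circ F$ for some rational map $h$ to $P$. Writing lower stars for traces, we get

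$$(\deg\phi)\,\eta=\phi_*\phi^*\eta=\phi_*F^*\phi^*\eta=\pi^*(h_*\phi^*\eta).$$

But $h_*\phi^*\eta$ is a regular form on $P$, hence zero. This is a contradiction.

Section 4 is the standard passage to characteristic zero. Beyond textbook material, two general facts are quoted: the regularity of the trace of a form of top degree (3.2), and the ruled residue theorem (4.1.1).

**1.5 Terminology.** Varieties are integral. A complex hypersurface of given bidegree is *very general* if it has an equation whose coefficients are algebraically independent over $\mathbb Q$. This excludes only countably many proper closed subsets of the parameter space.

For a function field $K$ over an algebraically closed field $k$, write $\Omega^i_K=\wedge^i\Omega_{K/k}$. An element of $\Omega_K^i$ is *everywhere regular* if it is regular on every smooth variety, proper or not, with function field $K$. This property is preserved by $k$-isomorphisms of fields.

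## 2. A form on inseparable cyclic covers

In Sections 2 and 3, $k$ is an algebraically closed field of characteristic $p$. We fix a smooth projective $k$-variety $P$ of dimension $N\ge3$, a line bundle $L$ on $P$, and a section $s\in H^0(P,L^p)$.

**2.1 Definition.** A local generator of $L$ turns $s$ into a function $f$. Write $f_i$ and $f_{ij}$ for its partial derivatives in local coordinates $x_1,\dots,x_N$. Changing the generator multiplies $f$ by the $p$th power of a unit, and so multiplies all its derivatives by the same factor. Thus the *critical points* of $s$, where $df=0$, are well defined.

Call $s$ *mild* if it has finitely many critical points and at each of them, in suitable local coordinates,

$$f_{11}f_{22}-f_{12}^2\ne0.\tag{2.1.1}$$

For mild $s$, let $\pi:X\to P$ be the cyclic cover given locally by $u^p=f$. Since $df\ne0$, the function $f$ is not a $p$th power in $k(P)$. So $X$ is a projective variety and $[k(X):k(P)]=p$. By the Jacobian criterion, $X$ is smooth over the noncritical points.

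The following is a weak form of the Morse lemma of [Kollár95], proved by the same dimension count.

**2.2 Lemma.** *If $P=\mathbb P^m\times\mathbb P^n$ and $L=\mathcal O(a,b)$ with $a,b\ge1$, then a general $s$ is mild.*

*Proof.* Set $V=H^0(P,L^p)$, and let $I\subset V\times P$ consist of the pairs $(s,x)$ such that $x$ is a critical point of $s$. Since $L^p$ is very ample, each $x$ imposes $N$ independent linear conditions on $s$. Thus $I$ is a vector bundle over $P$. It is irreducible, and $\dim I=\dim V$.

Fix a standard chart $\mathbb A^m\times\mathbb A^n$ with coordinates $x_1,\dots,x_N$. The pairs such that $x$ lies in this chart and (2.1.1) holds at $x$ form an open set $I^0\subset I$. It contains $(x_1x_2,0)$, so $\dim(I\setminus I^0)<\dim V$. Hence the fiber of $I$ over a general $s$ is finite and contained in $I^0$. ∎

**2.3 Definition.** (cf. [Kollár96a, V.5]) Let $s$ be mild and let $0\ne\sigma\in H^0(P,K_P\otimes L^p)$. A local generator of $L$ turns $\sigma$ into an $N$-form $\theta$. Choose $\xi\in\Omega^{N-1}_{k(P)}$ with $\theta=df\wedge\xi$, and set

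$$\eta:=\pi^*\xi\in\Omega^{N-1}_{k(X)}.$$

Two choices of $\xi$ differ by a form $df\wedge\beta$, and $\pi^*df=d(u^p)=0$. A change of generator multiplies $\theta$ and $df$ by the same function. So $\eta$ depends on neither choice.

If $\theta=w\,dx_1\wedge\dots\wedge dx_N$ and $f_1$ is not identically zero, then

$$\eta=\frac{w}{f_1}\,dx_2\wedge\dots\wedge dx_N.\tag{2.3.1}$$

In this case $du,dx_2,\dots,dx_N$ is a basis of $\Omega^1_{k(X)}$, so $\eta\ne0$. Permuting the coordinates in (2.3.1), we see that $\eta$ is regular over every noncritical point. Finally,

$$\eta\wedge dg=0\quad\text{in }\Omega^N_{k(X)}\quad\text{for every }g\in k(P).\tag{2.3.2}$$

Indeed, $\xi\wedge dg$ is a form of top degree on $P$. It is therefore a multiple of $df\wedge\xi$, which pulls back to zero.

**2.4 Proposition.** *Let $W$ be a smooth variety and $\psi:W\dashrightarrow X$ a dominant rational map. Then $\psi^*\eta$ is regular on $W$.*

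*Proof.* It suffices to work at the generic point of a prime divisor $D\subset W$. The map $\psi$ is defined there because $X$ is proper. By (2.3), we may assume that $\pi\circ\psi$ maps $D$ to one of the finitely many critical points.

Choose coordinates centered at that point and satisfying (2.1.1). Then $f_1,f_2,x_3,\dots,x_N$ are also local coordinates centered there. They pull back to nonzero functions vanishing along $D$; we omit pull-backs from the notation. After exchanging $x_1$ and $x_2$ if necessary, $f_2/f_1$ is regular along $D$.

On $P$ write

$$dx_2=A\,df_1+B\,df_2+\sum_{i\ge3}C_i\,dx_i,$$

with coefficients regular at the critical point. Then (2.3.1) becomes

$$\eta=w\,x_3\left(A\,\frac{df_1}{f_1}+B\,\frac{f_2}{f_1}\,\frac{df_2}{f_2}\right)\wedge\frac{dx_3}{x_3}\wedge dx_4\wedge\dots\wedge dx_N.$$

Let $\tau$ be a local equation of $D$. For any nonzero function $g$, the form $dg/g$ is the sum of $(\operatorname{ord}_Dg)\,d\tau/\tau$ and a regular form. Since $d\tau\wedge d\tau=0$, a wedge product of two such forms has at most a simple pole along $D$. The factor $x_3$ cancels this pole. ∎

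**2.4.1 Remark.** The factor $x_3$ is the reason for assuming $N\ge3$. The assumption is needed in (1.2), since the double cover of $\mathbb{CP}^1\times\mathbb{CP}^1$ branched in bidegree $(2,2)$ is rational.

## 3. A divisibility criterion

**3.1 Theorem.** *Assume that $s$ is mild, that $H^0(P,K_P\otimes L^p)\ne0$, and that $H^0(P,\Omega_P^{N-1})=0$. Then $p$ divides the degree of every uniruling of $X$.*

First we recall what is needed about traces.

**3.2 Traces of forms.** Let $K'/K$ be a finite separable extension of function fields over $k$. Then $\Omega^i_{K'}=K'\otimes_K\Omega^i_K$, and one defines

$$\operatorname{Tr}_{K'/K}\Big(\sum g_j\alpha_j\Big)=\sum\operatorname{Tr}_{K'/K}(g_j)\,\alpha_j\qquad(g_j\in K',\ \alpha_j\in\Omega^i_K).$$

We use the following classical fact; see [Kunz86, §16]. *For a finite, surjective, separable morphism of smooth varieties, the trace of a regular form of top degree is regular.*

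**3.2.1 Lemma.** *Let $K'/k(P)$ be finite and separable, and let $\alpha\in\Omega^{N-1}_{K'}$ be everywhere regular. Then $\operatorname{Tr}_{K'/k(P)}\alpha$ is regular on $P$.*

*Proof.* The normalization of $P$ in $K'$ is finite over $P$ and smooth in codimension one. So there is an open set $U\subset P$, with complement of codimension at least two, whose preimage is a smooth variety. For every local regular 1-form $\beta$ on $U$, the form $(\operatorname{Tr}\alpha)\wedge\beta=\operatorname{Tr}(\alpha\wedge\beta)$ is regular by (3.2). Hence $\operatorname{Tr}\alpha$ is regular on $U$, and therefore on $P$. ∎

*Proof of (3.1).* Let $\eta$ be as in (2.3). Suppose that $\phi:Z\times\mathbb P^1\dashrightarrow X$ is a uniruling whose degree $r$ is prime to $p$. Shrinking $Z$, we may assume that it is smooth. Set $E=k(Z)$, so that

$$k(P)\subset k(X)\subset E(t).$$

The second extension has degree $r$, so it is separable and $\phi^*\eta\ne0$.

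By (2.4), $\phi^*\eta$ is everywhere regular. In particular it is regular on $Z\times\mathbb P^1$. On $\mathbb P^1$ regular functions are constant and regular 1-forms are zero. So $\phi^*\eta$ is the pull-back of a nonzero form $\zeta\in\Omega_E^{N-1}$, which has top degree on $Z$.

For $g\in k(P)$, (2.3.2) now gives

$$0=\zeta\wedge dg=\frac{\partial g}{\partial t}\,\zeta\wedge dt\quad\text{in }\Omega^N_{E(t)}.$$

The kernel of $\partial/\partial t$ on $E(t)$ is $E(t^p)$. We obtain a square of fields

$$\begin{array}{ccc}E(t^p)&\subset&E(t)\\ \cup&&\cup\\ k(P)&\subset&k(X).\end{array}$$

Both horizontal extensions have degree $p$. Hence both vertical ones have degree $r$ and are separable. Since $r$ and $p$ are coprime, a basis of $E(t^p)$ over $k(P)$ is also a basis of $E(t)$ over $k(X)$. Therefore

$$\operatorname{Tr}_{E(t)/k(X)}(g)=\operatorname{Tr}_{E(t^p)/k(P)}(g)\quad\text{for }g\in E(t^p).\tag{3.1.1}$$

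Let $\zeta'$ be the image of $\zeta$ in $\Omega^{N-1}_{E(t^p)}$. We compare it with $\phi^*\eta$ in two ways.

First, the $E$-*isomorphism* $E(t)\cong E(t^p)$ given by $t\mapsto t^p$ carries $\phi^*\eta$ to $\zeta'$, because both are induced by $\zeta$. Thus $\zeta'$ is everywhere regular, and (3.2.1) gives

$$\operatorname{Tr}_{E(t^p)/k(P)}\zeta'\in H^0(P,\Omega_P^{N-1})=0.\tag{3.1.2}$$

Second, the *inclusion* $E(t^p)\subset E(t)$ carries $\zeta'$ to $\phi^*\eta$, for the same reason. Write $\zeta'=\sum g_j\alpha_j$ with $g_j\in E(t^p)$ and $\alpha_j\in\Omega^{N-1}_{k(P)}$. Then $\phi^*\eta=\sum g_j\,\pi^*\alpha_j$ in $\Omega^{N-1}_{E(t)}$. By (3.1.1) and (3.1.2),

$$r\,\eta=\operatorname{Tr}_{E(t)/k(X)}(\phi^*\eta)=\sum\operatorname{Tr}_{E(t^p)/k(P)}(g_j)\,\pi^*\alpha_j=\pi^*\big(\operatorname{Tr}_{E(t^p)/k(P)}\zeta'\big)=0.$$

This is impossible, since $\eta\ne0$ and $r$ is prime to $p$. ∎

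For products of projective spaces we obtain the following.

**3.3 Corollary.** *Assume $(*)$. There is a polynomial $f_0\in k[x_1,\dots,x_m,y_1,\dots,y_n]$, of degree at most $ap$ in $x$ and at most $bp$ in $y$, such that $u^p-f_0$ is irreducible and every uniruling of $(u^p-f_0=0)\subset\mathbb A^{N+1}$ has degree divisible by $p$.*

*Proof.* Take $P=\mathbb P^m\times\mathbb P^n$ and $L=\mathcal O(a,b)$. The line bundle

$$K_P\otimes L^p=\mathcal O(ap-m-1,\ bp-n-1)$$

has a nonzero section, and $P$ has no nonzero regular forms of positive degree. By (2.2) there is a mild section $s$. Let $f_0$ be its expression in a standard chart, and apply (3.1). ∎

## 4. Passage to characteristic zero

It remains to specialize unirulings. The principle is due to [Matsusaka68], and its use for degrees of unirulings to [Kollár95]. We include a proof of the version we need.

**4.1 Proposition.** *Let $k=\overline{\mathbb F}_p$, and let $G\in\mathbb C[z_0,\dots,z_N]$ and $G_0\in k[z_0,\dots,z_N]$ be irreducible. Assume that the nonzero coefficients of $G$ are algebraically independent over $\mathbb Q$, and that every monomial of $G_0$ occurs in $G$.*

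*If every uniruling of $X_0=(G_0=0)$ has degree divisible by $p$, then so does every uniruling of $X=(G=0)$.*

The proof uses the ruled residue theorem. We need it only for discrete valuations, where it goes back to [Nagata67].

**4.1.1 Theorem.** [Ohm83] *Let $v$ be a valuation of a simple transcendental extension $M(t)$ of a field $M$. Let $\kappa\supset\kappa_0$ be the residue fields of $v$ and $v|_M$. If $\kappa$ is not algebraic over $\kappa_0$, then $\kappa$ is a simple transcendental extension of a field containing $\kappa_0$.*

*Proof of (4.1).* Let $R$ be the ring of Witt vectors of $k$. It is a complete discrete valuation ring of characteristic zero with residue field $k$, and each residue class has the cardinality of the continuum.

For each monomial of $G$, lift the corresponding coefficient of $G_0$, possibly zero, to $R$. Choosing the lifts one at a time, we can make them algebraically independent over $\mathbb Q$. By extending to transcendence bases, we get an isomorphism from an algebraic closure of $\operatorname{Frac}R$ to $\mathbb C$ which sends these lifts to the coefficients of $G$. So we may assume that $\mathbb C$ is algebraic over $\operatorname{Frac}R$, and that $G\in R[z]$ reduces to $G_0$.

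Let $Z\times\mathbb P^1\dashrightarrow X$ be a uniruling of degree $r$. It is defined over a finite extension $K$ of $\operatorname{Frac}R$, and gives an extension $K(X)\subset K(Z)(t)$ of degree $r$. Replace $R$ by its integral closure in $K$. This is again a discrete valuation ring with residue field $k$.

By Gauss's lemma, $R[z]/(G)$ is a domain. A uniformizer of $R$ generates a prime ideal in it, because $G_0$ is irreducible. The localization at this ideal is a discrete valuation ring with fraction field $K(X)$ and residue field $k(X_0)$.

Let $v_i$ be the extensions of its valuation to $K(Z)(t)$, with ramification indices $e_i$ and residue fields $\kappa_i$. The valuation is discrete and the field extension is separable, so

$$r=\sum_i e_i\,[\kappa_i:k(X_0)].\tag{4.1.2}$$

Each $\kappa_i$ is finitely generated of transcendence degree $N$ over $k$. The residue field of $v_i|_{K(Z)}$ has transcendence degree at most $\dim Z=N-1$ over $k$, since elements whose residues are algebraically independent over $k$ are algebraically independent over $K$.

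By (4.1.1), $\kappa_i$ is a simple transcendental extension $E_i(t_i)$ of a field $E_i\supset k$. As a subfield of $\kappa_i$, the field $E_i$ is finitely generated over $k$. Thus each inclusion $k(X_0)\subset\kappa_i$ defines a uniruling of $X_0$, and $p$ divides every term of (4.1.2). ∎

**4.2 Proof of (1.2).** The cover $X_{ap,bp}$ is birational to the affine hypersurface $u^p=f(x,y)$. Here $f$ contains all monomials of bidegree at most $(ap,bp)$, with algebraically independent coefficients. After rescaling $u$, the equation becomes $G=\gamma u^p-f$, where $\gamma$ is transcendental over the field generated by those coefficients. Apply (4.1) to $G$ and the polynomial $G_0=u^p-f_0$ of (3.3). ∎

## References

[Ahmadinezhad-Okada18] H. Ahmadinezhad and T. Okada, *Stable rationality of higher dimensional conic bundles*, Épijournal Géom. Algébrique 2 (2018), Article 5.

[Braune19] L. Braune, *Irrational complete intersections*, arXiv:1909.05723.

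[Fiammengo26] E. Fiammengo, *Hypersurfaces that are far from ruled*, arXiv:2611.22972.

[Kollár95] J. Kollár, *Nonrational hypersurfaces*, J. Amer. Math. Soc. 8 (1995), 241–249.

[Kollár96a] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[Kollár96b] J. Kollár, *Nonrational covers of $\mathbb{CP}^m\times\mathbb{CP}^n$*, arXiv:alg-geom/9606005.

[Krylov-Okada17] I. Krylov and T. Okada, *Stable rationality of del Pezzo fibrations of low degree over projective spaces*, arXiv:1701.08372.

[Kunz86] E. Kunz, *Kähler Differentials*, Vieweg, 1986.

[Matsusaka68] T. Matsusaka, *Algebraic deformations of polarized varieties*, Nagoya Math. J. 31 (1968), 185–245.

[Nagata67] M. Nagata, *A theorem on valuation rings and its applications*, Nagoya Math. J. 29 (1967), 85–91.

[Ohm83] J. Ohm, *The ruled residue theorem for simple transcendental extensions of valued fields*, Proc. Amer. Math. Soc. 89 (1983), 16–18.

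[Totaro16] B. Totaro, *Hypersurfaces that are not stably rational*, J. Amer. Math. Soc. 29 (2016), 883–891.
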